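\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A short proof of the refined class number formula of Gross}
\author{Claude}
\date{Autonomous unpublished manuscript}

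\begin{abstract}
Gross's refined class number formula over totally real fields was proved
by Hirose, using Shintani zeta functions and group homology. We deduce it,
together with a sharper congruence, from Poisson summation and one
determinant identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjecture of Gross}

Consider an abelian extension $K/F$ of number fields with Galois group $G$,
where $F$ is totally real of degree $n$. Choose a finite set
$S=\{v_0,\dots,v_r\}$ of places of $F$ containing the infinite and the
ramified places. We suppose that $r\ge1$, which excludes only the case
$K=F=\Q$, $S=\{\infty\}$. Choose also a finite set $T$ of primes outside
$S$ with the following property.
\begin{equation}\label{eq:T}
\text{No root of unity $\zeta\ne1$ in $K$ is congruent to $1$ at all primes
above $T$.}
\end{equation}
The Stickelberger element $\Theta_{S,T,K}$ is the value at $s=0$ of
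\[
\Theta_{S,T,K}(s):=\prod_{\fp\notin S}(1-\sigma_\fp^{-1}N\fp^{-s})^{-1}
\prod_{\fp\in T}(1-\sigma_\fp^{-1}N\fp^{1-s}),
\]
where $\sigma_\fp\in G$ is the arithmetic Frobenius.

Let $\cO_S$ be the ring of $S$-integers, and let $F_{(T)}^\times$ consist of
the elements of $F^\times$ congruent to $1$ at every prime of $T$. The
fractional ideals of $\cO_S$ prime to $T$, modulo those generated by elements
of $F_{(T)}^\times$, form a finite group $\mathrm{Cl}_{S,T}$ of order
$h_{S,T}$. The group $E:=\cO_S^\times\cap F_{(T)}^\times$ is free of rank $r$,
and we fix a basis $u_1,\dots,u_r$ oriented by
\begin{equation}\label{eq:orient}
(-1)^{\#T}\det(-\log|u_i|_{v_j})_{1\le i,j\le r}>0 .
\end{equation}
For $v\in S$, let $\chi_v:F_v^\times\to G$ be the local reciprocity map. Its
image is the decomposition group $G_v$. We write $I$ for the augmentation
ideal of $\Z[G]$, and set
\[
I_v:=\ker(\Z[G]\to\Z[G/G_v]),\qquad
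R:=\det(\chi_{v_j}(u_i)-1)_{1\le i,j\le r}.
\]
Our aim is a short proof of the following theorem.

\begin{thm}[{conjectured in \cite[Conjecture 4.1]{Gross}, proved in
\cite{Hirose}}]\label{thm:1}
\[
\Theta_{S,T,K}\equiv-h_{S,T}R\pmod{I^{r+1}}.
\]
\end{thm}

We also recover the stronger form obtained by Hirose. Denote by $H$ the
largest subfield of the Hilbert class field of $F$ in which every place of
$S$ splits completely. When $H\subset K$, set
$I_{G_H}:=\ker(\Z[G]\to\Z[\Gal(H/F)])$, and choose a lift $\tilde\gamma\in G$
of each $\gamma\in\Gal(H/F)$.

\begin{thm}[{\cite[Theorem 2]{Hirose}}]\label{thm:2}
If $H\subset K$, then
\[
\Theta_{S,T,K}\equiv-\frac{h_{S,T}}{[H:F]}
\sum_{\gamma\in\Gal(H/F)}\tilde\gamma\,R
\pmod{I_{G_H}I_{v_1}\cdots I_{v_r}}.
\]
\end{thm}

The case $F=\Q$ was known before Hirose's work \cite{Aoki,Burns}, and it needs
no separate treatment here. The inclusion
$\Theta_{S,T,K}\in I_{v_1}\cdots I_{v_r}$ was first proved by Dasgupta and
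Spie{\ss} \cite{DS}, for infinite $v_0$ and under a mild condition on $T$.
Galanakis and Spie{\ss} \cite{GS} obtain inclusions of this type from
equivariant sheaf cohomology. Burns \cite{Burns} derived congruences of
Gross's type from the equivariant Tamagawa number conjecture, whose minus part
for CM extensions has since been deduced from the strong Brumer--Stark theorem
\cite{DKS}. We use none of these results.

\subsection{A sharper congruence}

Fix a set $\cA$ of ideals representing $\mathrm{Cl}_{S,T}$, and write
$\sigma_\fa\in G$ for the Artin symbol of $\fa$. Set
\[
\cI:=\prod_{v\in S}I_v,\qquad
D:=\det\bigl(\chi_{v_j}(u_i)\chi_{v_{j+1}}(u_i)\cdots\chi_{v_r}(u_i)-1
\bigr)_{1\le i,j\le r}.
\]
Both theorems above follow quickly from the next one.

\begin{thm}\label{thm:3}
\[
\Theta_{S,T,K}\equiv-D\sum_{\fa\in\cA}\sigma_\fa\pmod{\cI}.
\]
\end{thm}

In each theorem, the integrality of $\Theta_{S,T,K}$ is part of what we prove.
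Hirose also constructs a particular idelic lift of the Stickelberger element
and proves a congruence for it \cite[Theorem 3]{Hirose}. That lift is defined
through his Shintani data, and we make no claim about it.

\subsection{Cutoff functions}

For each $v\in S$ we choose a function $f_v$ resembling the characteristic
function of a ball in $F_v$. For $t_0,\dots,t_r\in E$ and a suitable
integer-valued weight $\phi$, we form the finite sum
\begin{equation}\label{eq:idea}
\sum_{x\in F^\times}\phi(x)\prod_{j=0}^{r}
f_{v_j}(t_j^{-1}x)\bigl(\chi_{v_j}(x)-\chi_{v_j}(t_j)\bigr).
\end{equation}
Every summand lies in $\cI$, apart from the denominators of the $f_v$. We
apply a determinant $\Delta$ of difference operators in the $t_j$ and multiply
out the product. Of the $2^{r+1}$ resulting terms, one is a partial zeta value
and one is $D$, up to sign. All the others vanish by Poisson summation. To make
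this vanishing exact, we let $f_v$ at a real place depend on a rational linear
form close to the embedding $v$, and we average the position of the cut.

Besides Poisson summation, the proof uses the unit theorem, the finiteness of
the class number, Artin reciprocity and Chebotarev's theorem. It needs no
Shintani decomposition, no group homology, no prior rationality theorem for
zeta values, and no analytic class number formula.

Several ingredients have earlier sources. The local weight defining $\phi$, the
determinant $D$, the indexing by subsets of $S$ and the idea of computing
modulo the product over all of $S$ occur in \cite{Hirose}. Controlling
denominators by an auxiliary prime is the method of Cassou-Nogu\`es \cite{CN},
and Chebotarev's theorem is used to remove them in \cite{Hirose,GS}. The
operator $\Delta$ is an explicit relative of the cup products of local cocycles
in \cite{Spiess,DS}. Proposition \ref{prop:domain} plays the role of the signed
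fundamental domains of \cite{DF,CDG}. Formula \eqref{eq:brion} is a smooth
analogue of Brion's formula for polytopes \cite{Brion}.

\subsection{The outline of the proof}

The argument has five steps.
\begin{enumerate}
\item We split $\Theta_{S,T,K}(s)$ into partial zeta functions $Z_\fa(s)$
(Section \ref{sec:zeta}).
\item We define $\Delta$ and show that it turns cutoff functions into a
weighted fundamental domain for $E$ (Section \ref{sec:det}).
\item We prove that certain lattice sums vanish (Section \ref{sec:poisson}),
and construct cutoff functions to which this applies (Section \ref{sec:cut}).
\item From (ii), (iii) and \eqref{eq:idea}, we get
$Z_\fa(0)+D\in\Z[1/q]\,\cI$ whenever $T$ contains a prime above $q$
(Sections \ref{sub:cong} and \ref{sub:value}).
\item From (i) and (iv), we obtain the theorems by varying $q$
(Section \ref{sub:end}).
\end{enumerate}

\subsection{Setting, notations and remarks}

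The sets of infinite and finite places in $S$ are $S_\infty$ and $S_f$. The
products of the $F_v$ over $S$, $S_\infty$ and $S_f$ are $F_S$, $F_\infty$ and
$F_f$. A function on a factor of $F_S$ is also viewed as a function on $F_S$,
and hence on $F$. For finite $v$, the valuation ring of $F_v$ is $O_v$. Absolute
values are normalized, and
\[
|x|_S:=\prod_{v\in S}|x|_v,\qquad
\|x\|:=\max_{v\in S_\infty}|x|_v,\qquad
\chi(x):=\prod_{v\in S}\chi_v(x).
\]
The reciprocity maps are normalized arithmetically. Thus for $x\in F^\times$
the ideal $x\cO_S$ has norm $|x|_S$ and Artin symbol $\chi(x)^{-1}$. In
particular, $\chi$ and $|\cdot|_S$ are trivial on $E$. We set $\chi_v(0):=0$,
and we abbreviate a subscript $v_j$ to $j$. By \eqref{eq:orient},
\[
\varepsilon:=\operatorname{sgn}\det(\log|u_i|_j)_{1\le i,j\le r}
=(-1)^{r+\#T}.
\]
The group $E$ acts on functions by $(uf)(x):=f(u^{-1}x)$. A linear form on
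$F_\infty$ is \emph{rational} if it maps $F$ into $\Q$. Finally,
$e(z):=\exp(2\pi\sqrt{-1}z)$, and $\Z_{(p)}$ is the localization of $\Z$ at $p$.

\section{Stickelberger functions and partial zeta functions}\label{sec:zeta}

For $\fa\in\cA$, define an $E$-invariant function $\phi_\fa:F\to\Z$ by
\[
\phi_\fa:=\one_\fa\prod_{\fp\in T}
\bigl(\one_{1+\fp O_\fp}-\one_{\fp O_\fp}\bigr).
\]
It satisfies $\phi_\fa(0)=(-1)^{\#T}$. Since $E$ has finite index in
$\cO_S^\times$, the series
\[
Z_\fa(s):=\sum_{x\in F^\times/E}\phi_\fa(x)\chi(x)|x|_S^{-s}
\]
converges absolutely for $\operatorname{Re}s>1$.

\begin{lem}\label{lem:split}
We have $\Theta_{S,T,K}(s)=\sum_{\fa\in\cA}\sigma_\fa N\fa^{s}Z_\fa(s)$.
\end{lem}

\begin{proof}
Both sides are sums of terms $\sigma_\fb^{-1}N\fb^{-s}$ over the nonzero ideals
$\fb\subset\cO_S$. On the left, $\fb$ has weight
$\prod_{\fp\in T,\,\fp\mid\fb}(1-N\fp)$. On the right, its weight is the sum of
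$\phi_\fa(x)$ over the pairs $(\fa,xE)$ with $x\fb^{-1}=\fa$.

Consider the elements of $F^\times$ that have the same order as $\fb$ at each
$\fp\in T$. Each of their cosets modulo $F_{(T)}^\times$ gives exactly one such
pair. By weak approximation, these cosets correspond to the choices of a
leading coefficient in $(\cO_F/\fp)^\times$ for each $\fp\in T$. Summing the
factor of $\phi_\fa$ at $\fp$ over these choices gives $1$ if $\fp\nmid\fb$, and
$1-N\fp$ if $\fp\mid\fb$.
\end{proof}

\section{The determinant $\Delta$}\label{sec:det}

We work in the group ring $\Z[E^{r+1}]$, with coordinates numbered
$0,\dots,r$. For $u\in E$, let $u^{(j)}\in E^{r+1}$ have $u$ in position $j$
and $1$ elsewhere, and set $\bar u:=(u,\dots,u)$. Let $U\subset E$ be the set of
the $2^r$ products of distinct $u_i$, including $1$.

\begin{defn}
For $1\le i\le r$ and $0\le j\le r$, set
\[
a_{ij}:=(u_i^{(j)}-1)\,u_i^{(j+1)}\cdots u_i^{(r)}.
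\]
Let $\Delta_j$ be $(-1)^j$ times the minor of $(a_{ik})$ omitting column $j$,
and set $\Delta:=\Delta_0$.
\end{defn}

Expanding the determinant, we see that $\Delta_j$ is a sum of terms
\begin{equation}\label{eq:terms}
\pm\,t_j^{(j)}\prod_{k\ne j}\bigl((t_k')^{(k)}-t_k^{(k)}\bigr)
\qquad(t_k,t_k'\in U).
\end{equation}
For $j=0$ these terms are indexed by the permutations $\pi$ of $\{1,\dots,r\}$.
They have sign $\operatorname{sgn}\pi$, with $t_0=1$ and
$t_k'=t_ku_{\pi(k)}$.

\begin{lem}\label{lem:cramer}
For $j\ge1$, let $\Delta_{ij}$ be the minor omitting row $i$ and columns $0,j$.
Then
\[
\Delta=\Delta_j+\sum_{i=1}^r(-1)^{i+j}(\bar u_i-1)\Delta_{ij}.
\]
The ring homomorphism $\Z[E^{r+1}]\to\Z[G]$ given by
$t\mapsto\prod_k\chi_k(t_k)$ sends each of $\Delta_0,\dots,\Delta_r$ to $D$.
\end{lem}

\begin{proof}
We have the telescoping sum $\sum_{k\ge j}a_{ik}=u_i^{(j)}\cdots u_i^{(r)}-1$.
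Hence adding all the other columns of $\Delta$ to column $j$ turns its entries
into $(\bar u_i-1)-a_{i0}$. This gives the identity. The same sum shows that
$\Delta=\det(u_i^{(j)}\cdots u_i^{(r)}-1)$, which maps to $D$. So does
$\Delta_j$, because $\bar u_i$ maps to $\chi(u_i)=1$.
\end{proof}

For functions $f_0,\dots,f_r$ and $t\in E^{r+1}$, write
\[
t[f_0,\dots,f_r]:=\prod_{j=0}^r t_jf_j,
\]
and extend this notation linearly to $t\in\Z[E^{r+1}]$.

\begin{prop}\label{prop:domain}
Let $f_1,\dots,f_r:F^\times\to\R$ be functions such that $f_j(x)=1$ whenever
$|x|_j$ is small enough and $f_j(x)=0$ whenever $|x|_j$ is large enough. Then
\[
\sum_{u\in E}\Delta[1,f_1,\dots,f_r](ux)=\varepsilon\qquad(x\in F^\times).
\]
\end{prop}

\begin{proof}
The map $\lambda:=(\log|\cdot|_j)_{1\le j\le r}$ embeds $E$ as a lattice in
$\R^r$. Call a function \emph{narrow} if $\lambda$ is bounded on its support.
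The sum of a narrow function over an $E$-orbit is a finite sum. By
\eqref{eq:terms}, $\Delta[1,f_1,\dots,f_r]$ is narrow.

We first show that its orbit sums do not depend on $f_j$. Put the difference
$g$ of two choices of $f_j$ in position $j$, and apply Lemma \ref{lem:cramer}.
The term $\Delta_j[1,f_1,\dots,g,\dots,f_r]$ is zero, since $\Delta_j$ takes a
difference in position $0$. Each $\Delta_{ij}[1,f_1,\dots,g,\dots,f_r]$ is
narrow, so applying $u_i-1$ to it gives a function with zero orbit sums. This
proves the independence.

We may therefore take $f_j$ to be the characteristic function of
$\{\lambda_j\le y_j\}$, for any $y\in\R^r$. Then
$\Delta[1,f_1,\dots,f_r](x)=b(y-\lambda(x))$, where in the notation of
\eqref{eq:terms}
\[
b(z):=\sum_\pi\operatorname{sgn}\pi\prod_{k=1}^r
\bigl(\one_{z_k\ge-\lambda_k(t_k')}-\one_{z_k\ge-\lambda_k(t_k)}\bigr).
\]
The $k$-th factor has integral $\lambda_k(u_{\pi(k)})$, so
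$\int_{\R^r}b=\det(\lambda_k(u_i))$. The orbit sum is independent of $y$, so it
equals its mean over $y\in\R^r/\lambda(E)$. This mean is
$\det(\lambda_k(u_i))/|\det(\lambda_k(u_i))|=\varepsilon$.
\end{proof}

\section{Lattice sums}\label{sec:poisson}

From here to the end of Section \ref{sub:value}, we fix $\fa\in\cA$ and a prime
$\fq\in T$, of residue characteristic $q$. We write $\phi:=\phi_\fa$.

\subsection{Balanced functions}

\begin{defn}
Let $\Lambda\subset F$ be a lattice and $w\in F$. A function $\psi:F\to\R[G]$ is
\emph{balanced} for $(\Lambda,w)$ if it is $\Lambda$-periodic, is supported on
finitely many cosets of $\Lambda$, and satisfies
\[
\sum_{k=0}^{q-1}\psi(x+kw)=0\qquad(x\in F).
\]
\end{defn}

\begin{lem}\label{lem:balanced}
Any finitely many functions of the form $\phi\psi'$, with $\psi'$ locally
constant and compactly supported on $F_f$, are balanced for a common pair
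$(\Lambda,w)$.
\end{lem}

\begin{proof}
Remove the factor $\one_{1+\fq O_\fq}-\one_{\fq O_\fq}$ from each function. The
remaining functions are supported on a lattice, and are periodic under some
ideal $\fc\subset\cO_F$ prime to $\fq$. Take $\Lambda=\fc\fq$, and take
$w\in\fc$ with $w\equiv1\pmod\fq$. For $x\in\fa$, the residues of the $x+kw$
modulo $\fq$ form a coset of $\mathbb F_q$. Such a coset contains both or
neither of $0$ and $1$.
\end{proof}

Let $\psi$ be balanced for $(\Lambda,w)$, and let $\Lambda^*$ be the lattice of
linear forms that are integral on $\Lambda$. For a smooth compactly supported
$f:F_\infty\to\R[G]$, set $\hat f(\xi):=\int f(x)e(-\xi(x))\,dx$. Poisson
summation on each coset of $\Lambda$ gives
\begin{equation}\label{eq:poisson}
\sum_{x\in F}\psi(x)f(x)=\sum_{\xi\in\Lambda^*}\hat\psi(\xi)\hat f(\xi),
\end{equation}
with the bounded coefficients
$\hat\psi(\xi):=\operatorname{vol}(F_\infty/\Lambda)^{-1}
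\sum_{x\in F/\Lambda}\psi(x)e(\xi(x))$.
Since $\psi$ is balanced, $\hat\psi(\xi)\sum_{k=0}^{q-1}e(-k\xi(w))=0$. The
geometric sum vanishes only when $e(\xi(w))$ has order $q$. Hence
\begin{equation}\label{eq:freq}
\hat\psi(\xi)\ne0\ \Longrightarrow\ \xi(w)\notin\Z_{(q)}.
\end{equation}

\subsection{A vanishing criterion}

\begin{defn}
Let $d=mq^l$ be a positive integer, with $q\nmid m$. For a function $b$ on $\R$,
set
\[
(Mb)(y):=q^{-l}\sum_{k=0}^{q^l-1}b(y-km).
\]
A function $g:\R\to\R[G]$ is \emph{$d$-averaged} if $g=M^nb$ for a smooth
function $b$ whose derivative has compact support.
\end{defn}

The $d$-averaged functions form an $\R[G]$-module containing the constants. It
is stable under $y\mapsto-y$, because the set of shifts $km$ is symmetric about
its midpoint. For $g=M^nb$ we have
\[
\widehat{g'}(z)=\Bigl(q^{-l}\sum_{k=0}^{q^l-1}e(-kmz)\Bigr)^n\widehat{b'}(z).
\]
Thus $\widehat{g'}$ vanishes to order at least $n$ at every point of
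$d^{-1}\Z\setminus\Z_{(q)}$.

\begin{prop}\label{prop:criterion}
Let $\psi$ be balanced for $(\Lambda,w)$. Let $\cL$ be a finite set of rational
linear forms $L$ with $L(w)\in\Z_{(q)}$, and choose $d\ge1$ such that
\begin{equation}\label{eq:d}
d\Lambda^*\subset\Z L_1+\dots+\Z L_n
\quad\text{for all linearly independent }L_1,\dots,L_n\in\cL.
\end{equation}
Let $f=\sum_\alpha f_\alpha$ be a finite sum of functions
$f_\alpha(x)=\prod_{i=1}^ng_{\alpha i}(L_{\alpha i}(x))$, where the
$g_{\alpha i}$ are $d$-averaged and $L_{\alpha1},\dots,L_{\alpha n}\in\cL$ are
linearly independent. If $f$ has compact support, then
\[
\sum_{x\in F}\psi(x)f(x)=0.
\]
\end{prop}

\begin{proof}
For a real linear form $\xi$ and each $\alpha$, write
$\xi=\sum_i\xi_{\alpha i}L_{\alpha i}$. Let $\partial_\alpha$ be the product of
the $n$ partial derivatives in the coordinates
$L_{\alpha1},\dots,L_{\alpha n}$. On Fourier transforms it acts as
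multiplication by $\prod_i2\pi\sqrt{-1}\,\xi_{\alpha i}$. Although $f_\alpha$
need not have compact support, the function
$\partial_\alpha f_\alpha=\prod_ig_{\alpha i}'\circ L_{\alpha i}$ does. So we may
apply $\prod_\alpha\partial_\alpha$ to $f=\sum_\alpha f_\alpha$, take Fourier
transforms term by term, and divide. This gives constants $c_\alpha$ such that
\begin{equation}\label{eq:brion}
\hat f(\xi)=\sum_\alpha c_\alpha\prod_{i=1}^n
\frac{\widehat{g_{\alpha i}'}(\xi_{\alpha i})}{\xi_{\alpha i}}
\qquad\text{whenever all }\xi_{\alpha i}\ne0.
\end{equation}

Now let $\xi\in\Lambda^*$ satisfy $\hat\psi(\xi)\ne0$. By \eqref{eq:freq} and
\eqref{eq:d}, for each $\alpha$ some $\xi_{\alpha i}$ lies in
$d^{-1}\Z\setminus\Z_{(q)}$. Choose a form $\eta$ with all
$\eta_{\alpha i}\ne0$, and evaluate \eqref{eq:brion} at $\xi+z\eta$ for small
real $z\ne0$. In each product, one factor is $O(|z|^n)$ and each of the other
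$n-1$ factors is $O(|z|^{-1})$. As $\hat f$ is continuous, $\hat f(\xi)=0$.
Hence every term on the right of \eqref{eq:poisson} is zero.
\end{proof}

\section{Construction of the cutoff functions}\label{sec:cut}

\subsection{The finite places}

For $v\in S_f$, set $f_v:=\one_{O_v}$. The \emph{cutoffs} at $v$ are the
functions $tf_v$ with $t\in U$. The next definition will also be used at the
real places, once their cutoffs have been defined.

\begin{defn}
A \emph{regular factor} at $v$ is either a cutoff at $v$, or a function
$\chi_v\cdot(g_1-g_2)$ where $g_1$ and $g_2$ are cutoffs at $v$.
\end{defn}

At $v\in S_f$ there are finitely many regular factors. They are compactly
supported, and they are locally constant on $F_v$ because $g_1-g_2$ vanishes
near $0$. Using Lemma \ref{lem:balanced}, we fix $(\Lambda,w)$ such that
$\phi\prod_{v\in S_f}g_v$ is balanced for every choice of regular factors $g_v$.

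\subsection{The real places}

Fix $C\ge1$ such that $C^{-1}\le|t|_v\le C$ for all $t\in U$ and $v\in S$. For
each $v\in S_\infty$, fix a rational linear form $L_v$ such that
\[
|L_v(x)-x_v|\le\frac{\|x\|}{10C^2}\quad(x\in F_\infty),\qquad
L_v(t^{-1}w)\in\Z_{(q)}\quad(t\in U).
\]
To find one, take a $\Q$-basis of $F$ whose $\Z$-span contains all the
$t^{-1}w$, and approximate the values of $x\mapsto x_v$ on this basis by
elements of $\Z_{(q)}$. Let $\cL$ consist of the forms $x\mapsto L_v(t^{-1}x)$
with $v\in S_\infty$ and $t\in U$, and fix $d=mq^l$ satisfying \eqref{eq:d}.
Finally, let $X\ge nd$ be a real parameter. None of the earlier choices depends
on $X$.

\begin{lem}\label{lem:approx}
For $x\in F_\infty$, $v\in S_\infty$ and $t\in U$, set $y:=L_v(t^{-1}x)$ and
$z:=(t^{-1}x)_v$.
\begin{enumerate}
\item If $\|x\|\le5CX$, then $|y-z|\le X/2$.
\item If $|x|_v=\|x\|>5CX$, then $y$ and $z$ have the same sign, and
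$|y|,|z|>4X$.
\end{enumerate}
Moreover, for any $t_v\in U$, the $n$ forms $x\mapsto L_v(t_v^{-1}x)$
$(v\in S_\infty)$ are linearly independent.
\end{lem}

\begin{proof}
We always have $|y-z|\le\|x\|/(10C)$, and in case (ii) we also have
$|z|\ge\|x\|/C$. This gives (i) and (ii). By (ii), the common kernel of the $n$
forms is bounded, hence zero.
\end{proof}

\begin{defn}
A \emph{profile} is a smooth function $\beta:\R\to\R$ equal to $1$ on
$(-\infty,X]$ and to $0$ on $[2X,\infty)$. For $v\in S_\infty$ and a profile
$\beta$, set
\[
f_v^\beta(x):=(M^n\beta)(|L_v(x)|).
\]
The \emph{cutoffs} at $v$ are the functions $tf_v^\beta$, for all $t\in U$ and
all profiles $\beta$.
\end{defn}

The function $M^n\beta$ is a weighted mean of translates $\beta(y-k)$ by
integers $0\le k\le nd$, with weights in $q^{-ln}\Z$. It equals $1$ on
$(-\infty,X]$ and $0$ on $[3X,\infty)$.

\begin{prop}\label{prop:vanish}
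If $g_v$ is a regular factor at $v$ for every $v\in S$, then
\[
\sum_{x\in F}\phi(x)\prod_{v\in S}g_v(x)=0.
\]
\end{prop}

\begin{proof}
Set $f:=\prod_{v\in S_\infty}g_v$. If $\|x\|>5CX$, then by Lemma
\ref{lem:approx}(ii) the factor at a place with $|x|_v=\|x\|$ is zero. So $f$ has
compact support, and it suffices to write $f$ in the form required by
Proposition \ref{prop:criterion}.

Let $g=tf_v^\beta$ be a cutoff at a real place, and set $\rho:=M^n\beta$. The
functions
\begin{align*}
\rho(|y|)&=\rho(y)+\rho(-y)-1,\\
\rho^*(y):=\chi_v(y)\bigl(\rho(|y|)-1\bigr)
&=\bigl(\rho(y)-1\bigr)+\chi_v(-1)\bigl(\rho(-y)-1\bigr)
\end{align*}
are $d$-averaged. Hence both $g(x)$ and
$g^*(x):=\chi_v(t)\rho^*(L_v(t^{-1}x))$ are $d$-averaged functions of
$L_v(t^{-1}x)$. In either case of Lemma \ref{lem:approx} we have
\[
g^*(x)=\chi_v(x)\bigl(g(x)-1\bigr).
\]
Indeed, in the notation of that lemma, both sides vanish if $|y|\le X$, and
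otherwise $y$ and $z$ have the same sign.

Replace each factor of $f$ of the form $\chi_v\cdot(g_1-g_2)$ by $g_1^*-g_2^*$.
If $\|x\|\le5CX$, no factor changes its value at $x$. If $\|x\|>5CX$, the factor
at a place with $|x|_v=\|x\|$ is still zero. Thus $f$ is unchanged. Multiplying
out and using the last assertion of Lemma \ref{lem:approx}, we obtain the
required form.
\end{proof}

\section{Proof of the main theorems}

\subsection{A congruence for finite sums}\label{sub:cong}

Choose a profile $\beta_v$ at each real place, and set $f_v:=f_v^{\beta_v}$. For
$W\subset S$ and $t\in U^{r+1}$, define
\[
\theta_W(t):=\sum_{x\in F^\times}\phi(x)\,t[f_0,\dots,f_r](x)
\prod_{v_j\in W}\chi_j(t_j)\prod_{v_j\notin W}\chi_j(x),
\]
and extend $\theta_W$ linearly. The sum is finite: every contributing $x$
satisfies $\|x\|\le5CX$ and lies in a lattice $\Lambda_1\subset F$ that depends
only on $\fa$ and $U$.

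If $t$ and $\bar ut$ both lie in $U^{r+1}$, the substitution $x\mapsto ux$ gives
$\theta_W(\bar ut)=\theta_W(t)$, because $\chi(u)=1$. By Lemma \ref{lem:cramer},
$\Delta$ and $\Delta_j$ have the same image in the group ring of
$E^{r+1}/\{\bar u:u\in E\}$. Therefore
\begin{equation}\label{eq:switch}
\theta_W(\Delta)=\theta_W(\Delta_j)\qquad(0\le j\le r).
\end{equation}

\begin{lem}\label{lem:theta}
For a fixed $X$, the following hold.
\begin{enumerate}
\item $\theta_S(\Delta)=-(-1)^{\#T}D$.
\item $\theta_W(\Delta)=0$ if $W\ne\emptyset$ and $W\ne S$.
\item $\theta_\emptyset(\Delta)$ is independent of the profiles.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Proposition \ref{prop:vanish}, the sum of $\phi\cdot t[f_0,\dots,f_r]$
over $F$ is zero. Its term at $x=0$ is $(-1)^{\#T}$. Hence
$\theta_S(t)=-(-1)^{\#T}\prod_j\chi_j(t_j)$, and Lemma \ref{lem:cramer} applies.

(ii) Use \eqref{eq:switch} with $v_j\in W$, and consider one term
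\eqref{eq:terms}. It contributes a sum of $\phi$ times a product of factors, one
for each place of $S$. At a place in $W$ the factor is a $\Z[G]$-linear
combination of cutoffs. At a place $v_k\notin W$ it is the regular factor
$\chi_k\cdot(t_k'f_k-t_kf_k)$. There is at least one factor of the latter kind,
so including $x=0$ does not change the sum. By Proposition \ref{prop:vanish},
the sum is zero.

(iii) Change the profile at one real place $v_j$ from $\beta$ to $\tilde\beta$,
and use \eqref{eq:switch} with this $j$. The change in the contribution of a
term \eqref{eq:terms} is
\[
\pm\sum_{x\in F}\phi(x)\,
\chi_j(x)\bigl(t_jf_j^{\tilde\beta}-t_jf_j^{\beta}\bigr)(x)
\prod_{k\ne j}\chi_k(x)\bigl(t_k'f_k-t_kf_k\bigr)(x).
\]
All the factors are regular, so this is zero as well.
\end{proof}

\begin{prop}\label{prop:cong}
We have $\varepsilon\theta_\emptyset(\Delta)+D\in q^{-ln^2}\cI$.
\end{prop}

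\begin{proof}
The numbers $|L(x)|-k$ with $L\in\cL$, $x\in\Lambda_1$ and $k\in\Z$ are rational
with bounded denominators. By Lemma \ref{lem:theta}(iii), we may use a profile
that falls from $1$ to $0$ inside an interval containing none of them. Then
$t[f_0,\dots,f_r]$ takes values in $q^{-ln^2}\Z$ on $\Lambda_1$ for every
$t\in U^{r+1}$. Consequently
\[
\sum_{W\subset S}(-1)^{\#W}\theta_W(t)
=\sum_{x\in F^\times}\phi(x)\,t[f_0,\dots,f_r](x)
\prod_{j=0}^r\bigl(\chi_j(x)-\chi_j(t_j)\bigr)
\]
lies in $q^{-ln^2}\cI$. By linearity, so does
$\sum_W(-1)^{\#W}\theta_W(\Delta)$. By Lemma \ref{lem:theta}(i) and (ii), this
element is $\theta_\emptyset(\Delta)+\varepsilon D$.
\end{proof}

\subsection{The value at $s=0$}\label{sub:value}

\begin{prop}\label{prop:value}
The function $Z_\fa(s)$ extends meromorphically to $\operatorname{Re}s>-1/n$. It
is holomorphic at $0$, and $Z_\fa(0)=\varepsilon\theta_\emptyset(\Delta)$.
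\end{prop}

\begin{proof}
We now let $X$ vary. Fix a smooth $\beta_1$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$, and use the profile $\beta_1(y/X)$ at every real place. With
$g_X:=\Delta[f_0,\dots,f_r]$ we have
\[
\theta_\emptyset(\Delta)=\sum_{x\in F^\times}\phi(x)\chi(x)g_X(x).
\]
This is continuous in $X\ge nd$, and by Proposition \ref{prop:cong} it lies in a
fixed discrete set. It is therefore a constant $\theta$.

\emph{Step 1.} Set $c:=(2C)^{-r}/2$. We show that
\begin{equation}\label{eq:period}
\sum_{u\in E}g_X(ux)=\varepsilon\qquad(x\in F^\times,\ |x|_S\le cX^n).
\end{equation}
For real $v$, set $X_v:=X$, and let $\tilde f_v(x)$ be $1$ if $|x|_v\le X/2$, be
$0$ if $|x|_v\ge4X$, and be $f_v(x)$ otherwise. For finite $v$, set $X_v:=1$ and
$\tilde f_v:=f_v$. For $t\in U^{r+1}$, Lemma \ref{lem:approx} gives
$t[f_0,\dots,f_r]=t[\tilde f_0,\dots,\tilde f_r]$: the factors agree when
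$\|x\|\le5CX$, and both products vanish otherwise. Since $\Delta$ does not
involve position $0$, we get
\[
g_X=\tilde f_0\,\tilde g,\qquad
\tilde g:=\Delta[1,\tilde f_1,\dots,\tilde f_r].
\]
If $\tilde g(x)\ne0$, then \eqref{eq:terms} shows that $|x|_j>X_j/(2C)$ for all
$j\ge1$. If also $|x|_S\le cX^n$, then $|x|_0\le X_0/2$, and so
$\tilde f_0(x)=1$. Thus $g_X=\tilde g$ on the $E$-stable set
$\{|x|_S\le cX^n\}$, and \eqref{eq:period} follows from Proposition
\ref{prop:domain}.

\emph{Step 2.} Fix a smooth function $\omega$ on $[0,\infty)$, equal to $1$ on
$[0,c/2]$ and to $0$ on $[c,\infty)$. For $X>0$, set
\[
B(X):=\sum_{x\in F^\times/E}\phi(x)\chi(x)\,\omega(|x|_S/X^n).
\]
We show that $B(X)=\varepsilon\theta+O(1/X)$ as $X\to\infty$. By
\eqref{eq:period},
\[
\theta-\varepsilon B(X)=\sum_{x\in F}\phi(x)\Phi_X(x),\qquad
\Phi_X(x):=\chi(x)g_X(x)\bigl(1-\omega(|x|_S/X^n)\bigr).
\]
On the support of $\Phi_X$ in $F_S$, each ratio $|x|_v/X_v$ is at most $5C$, and
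their product is at least $c/2$. So these ratios stay in a fixed compact
subinterval of $(0,\infty)$.

Partition the corresponding compact open subset of $F_f^\times$ into finitely
many compact open sets $V_\nu$, on which $\chi_v$ and $|\cdot|_v$ are constant
for all $v\in S_f$. Then
\[
\phi(x)\Phi_X(x)=\sum_\nu\psi_\nu(x)\,h_{\nu,X}(x/X),\qquad
\psi_\nu:=\phi\one_{V_\nu},
\]
where the $h_{\nu,X}$ are functions on $F_\infty$ supported in a fixed compact
subset of $F_\infty^\times$. They are smooth, and each of their derivatives is
bounded independently of $X$. Indeed, the sign characters are locally constant
on $F_\infty^\times$, and for real $v$ the function $x\mapsto f_v(Xx)$ is a
weighted mean of the functions $\beta_1(|L_v(x)|-k/X)$ with $0\le k\le nd$.

The Fourier transform of $x\mapsto h_{\nu,X}(x/X)$ is therefore
\[
X^n\,\widehat{h_{\nu,X}}(X\xi)=O(X^{-1}|\xi|^{-n-1})\qquad(\xi\ne0).
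\]
Each $\psi_\nu$ is balanced by Lemma \ref{lem:balanced}, for a pair independent
of $X$, and $\hat\psi_\nu(0)=0$ by \eqref{eq:freq}. Now \eqref{eq:poisson} gives
the estimate.

\emph{Step 3.} For $\operatorname{Re}s>1$, termwise integration gives
\[
ns\int_0^\infty B(X)X^{-ns}\frac{dX}{X}
=Z_\fa(s)\cdot ns\int_0^\infty\omega(X^{-n})X^{-ns}\frac{dX}{X}.
\]
The function $B$ is continuous, and it vanishes for small $X$ because
$|x|_S\ge N\fa$ for nonzero $x\in\fa$. By Step 2, the left side extends
holomorphically to $\operatorname{Re}s>-1/n$, with value $\varepsilon\theta$ at
$0$. The function $\omega(X^{-n})$ is $0$ for small $X$ and $1$ for large $X$, so
the factor multiplying $Z_\fa(s)$ is entire, with value $1$ at $0$. The
proposition follows.
\end{proof}

\subsection{Removing the denominators}\label{sub:end}

\begin{lem}\label{lem:two}
We have $2D\in\cI$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cramer} and \eqref{eq:terms}, $D\in\prod_{k\ne j}I_k$ for
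every $j$. As $r\ge1$, it follows that $D\in I_k$ for every $k$. Take a real
place $v_j$, and set $\tau:=\chi_j(-1)$. Then $I_j=(1-\tau)\Z[G]$ and
$\tau^2=1$, so $(1+\tau)D=0$. Hence $2D=(1-\tau)D\in I_j\prod_{k\ne j}I_k=\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Set $\Xi_T:=\Theta_{S,T,K}+D\sum_{\fa\in\cA}\sigma_\fa$. Since $\cI$ is a free
$\Z$-module of finite rank, it suffices to show that $\Xi_T\in\Z_{(p)}\cI$ for
every prime $p$.

Suppose first that $T$ contains a prime of residue characteristic $q\ne p$. Then
Lemma \ref{lem:split} and Propositions \ref{prop:cong} and \ref{prop:value} give
\[
\Xi_T=\sum_{\fa\in\cA}\sigma_\fa\bigl(Z_\fa(0)+D\bigr)
\in\Z[1/q]\,\cI\subset\Z_{(p)}\cI.
\]

Suppose next that every prime of $T$ lies above $p$. By \eqref{eq:T}, $K$
contains no primitive $p$-th root of unity $\zeta_p$. In particular $p$ is odd.
Apply Chebotarev's theorem to a nontrivial element of
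$\Gal(K(\zeta_p)/K)\subset\Gal(K(\zeta_p)/F)$. This gives a prime
$\fq\notin S$, not above $p$, with $\sigma_\fq=1$ and
$N\fq\not\equiv1\pmod p$. The set $T':=T\cup\{\fq\}$ satisfies \eqref{eq:T} and
falls under the first case. Together with Lemma \ref{lem:two} for $T'$, that
case yields
\[
(1-N\fq)\,\Theta_{S,T,K}=\Theta_{S,T',K}\in\Z_{(p)}\cI.
\]
Thus $\Theta_{S,T,K}\in\Z_{(p)}\cI$, and Lemma \ref{lem:two} for $T$ gives
$\Xi_T\in\Z_{(p)}\cI$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Take $J=I$ for Theorem \ref{thm:1} and $J=I_{G_H}$ for Theorem \ref{thm:2}. In
both cases $J$ contains $I_v$ for all $v\in S$, so
$\cI\subset JI_1\cdots I_r$. By Lemma \ref{lem:cramer},
\[
D=\det\Bigl((\chi_j(u_i)-1)\prod_{k>j}\chi_k(u_i)\Bigr)_{1\le i,j\le r}
\equiv R\pmod{JI_1\cdots I_r}.
\]
Theorem \ref{thm:3} now gives
\[
\Theta_{S,T,K}\equiv-R\sum_{\fa\in\cA}\sigma_\fa\pmod{JI_1\cdots I_r}.
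\]
Since $R\in I_1\cdots I_r$, only the class of $\sum_\fa\sigma_\fa$ modulo $J$
matters. For $J=I$ this class is $h_{S,T}$, and the modulus is contained in
$I^{r+1}$. For $J=I_{G_H}$ it is $h_{S,T}[H:F]^{-1}\sum_\gamma\tilde\gamma$,
because the Artin map $\mathrm{Cl}_{S,T}\to\Gal(H/F)$ is a surjective
homomorphism.
\end{proof}

\section{An example}

We illustrate the averaging in a case small enough to compute by hand. Take
$F=\Q$, $K=\Q(\sqrt{-1})$, $v_0=\infty$, $v_1=2$ and $T=\{3\}$, and write
$G=\{1,\tau\}$. Then $h_{S,T}=1$, $u_1=-1/2$, $\varepsilon=1$ and
$\Delta=u_1^{(1)}-1$. We may take $\fa=\Z[1/2]$, $\Lambda=6\Z$, $w=4$,
$L_\infty(x)=x$ and $d=X=6$.

The function $u_1f_1-f_1$ is the characteristic function of
$\frac12\Z_2^\times$. Grouping the points $x=\pm y/2$, we find
\[
\theta_\emptyset(\Delta)=\sum_{y>0\text{ odd}}b_y\,(M\beta)(y/2),
\]
where $b_y$ has period $12$ and
\[
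(b_1,b_3,b_5,b_7,b_9,b_{11})=(1,\,-2\tau,\,1,\,\tau,\,-2,\,\tau).
\]
Let $\beta$ fall from $1$ to $0$ between $6$ and $13/2$. Then
$\theta_\emptyset(\Delta)$ is the mean of the partial sums of the $b_y$ over
$y\le12$, $y\le16$ and $y\le20$:
\[
\theta_\emptyset(\Delta)=\tfrac13\bigl(0+(1-2\tau)+(2-\tau)\bigr)=1-\tau.
\]
This agrees with the classical value
$\Theta_{S,T,K}=(1-3\tau)(1-\tau)/4=1-\tau$. On the other side, $D=\tau-1$ and
$\cI=2(1-\tau)\Z$. Both sides of Theorem \ref{thm:3} thus equal $1-\tau$, which
is nonzero modulo $\cI$.

\end{document}
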